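\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{problem}{Problem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definalph}[thmalph]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{eg}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P^2_{\mathbb C}}
\newcommand{\pd}{\check{\mathbb P}^2_{\mathbb C}}
\newcommand{\F}{\mathcal F}
\newcommand{\pref}{\mathscr F}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ctr}{\mathcal C^{\mathrm{tr}}}
\newcommand{\A}{\mathcal A}
\newcommand{\Lo}{\mathcal L}
\newcommand{\FP}{\mathbf{FP}}
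\newcommand{\bN}{\mathbf N}
\newcommand{\bV}{\mathbf V}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Flat Legendre transforms and the heat equation]{Pre-foliations on $\mathbb P^2_{\mathbb C}$ with a flat Legendre transform and the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathscr F=\mathcal C\boxtimes\mathcal F$ be a pre-foliation of degree $d$ on $\mathbb P^2_{\mathbb C}$ whose foliation $\mathcal F$ is reduced convex or of degree one. We show that the curvature of its dual web is controlled by a linear operator of heat type, applied to the equation of the curve $\mathcal C$. From this we obtain, in every degree, all the irreducible components of the space of pre-foliations of co-degree $d-1$ with a flat Legendre transform. For $\mathcal F$ reduced convex of degree at least two, we find all the non-invariant lines $\ell$ such that the dual web of $\ell\boxtimes\mathcal F$ is flat; they exist for exactly four foliations. This solves one problem of Bedrouni in co-degree $d-1$, and another one completely. We also prove that every reduced polar curve of a reduced convex foliation gives a flat web.
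\end{abstract}

\maketitle

\section*{Introduction}

This article deals with two problems of \textsc{Bedrouni} \cite{Bed25} on flat webs of degree one. Our terminology is that of \cite{MP13,BM18,Bed25}.

A \textsl{pre-foliation} $\pref=\Cc\boxtimes\F$ of type $(k,d)$ on $\pp$ consists of a reduced curve $\Cc=\{f=0\}$ of degree $k$, the \textsl{co-degree}, and a foliation $\F$ of degree $n=d-k$. We always assume $n\geq1$ and $d\geq3$. A generic line meets $\Cc$ at $k$ points and is tangent to $\F$ at $n$ points. The lines dual to these $d$ points are the directions of a $d$-web $\Leg\pref$ on $\pd$, the \textsl{Legendre transform} of $\pref$. A web is \textsl{flat} if its curvature vanishes, which is a necessary condition for having maximal rank. The pre-foliations of type $(k,d)$ with flat Legendre transform form an algebraic set $\FP(k,d)$. The first problem of \cite{Bed25} comes from a question of \textsc{Mar\'in} and \textsc{Pereira} \cite{MP13}.

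\begin{problem}\label{pb1}
Find irreducible components of $\FP(k,d)$.
\end{problem}

\textsc{Bedrouni} and \textsc{Mar\'in} \cite{BM21a} found the twelve components of $\FP(0,3)$. In co-degree one, the homogeneous elements are classified for $d=3$ in \cite{Bed25} and studied for $d=4$ in \cite{PF26}. We know of no earlier description of all the components for infinitely many pairs $(k,d)$.

A foliation of degree $n$ has at most $3n$ invariant lines, and it is \textsl{reduced convex} when it has exactly $3n$. Its dual web is then flat \cite[Theorem~2]{MP13}. It remains flat when one adds invariant lines \cite{Bed25,Bed24a} or any invariant curve \cite{Bed24b}; see \cite{Bed26} for products of such foliations. The second problem concerns the non-invariant case.

\begin{problem}\label{pb2}
Let $\F$ be reduced convex of degree $n\geq2$. For which non-invariant lines $\ell$ is the web $\Leg(\ell\boxtimes\F)$ flat?
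\end{problem}

Necessary conditions are given in \cite{Bed25} for the \textsc{Fermat} foliations $\F_0^n$ and the \textsc{Hesse} foliation $\F_H^4$.

Our approach to both problems rests on the following operator.

\begin{definalph}\label{def:L}
Let $X$ be a homogeneous vector field of degree $n$ on $\C^3$ defining $\F$, and let $R$ be the radial field. Put $Y=DX\cdot X$ and $I=\det(R,X,Y)$, so that $I=0$ is the inflection divisor of $\F$. We set
\[
\Lo=X^2+(2d-5)\,Y+\Big(\frac{X(I)}{I}-(2d-3)\dv X\Big)X,
\]
where $X^2f$ means $X(X(f))$.
\end{definalph}

This operator has order two along the leaves and order one across them, like the heat operator. We write $\G$ for the Gauss map of $\F$, and $\Ctr$ for the union of the non-invariant components of $\Cc$.

\begin{thmalph}\label{thm:crit}
Assume that $\F$ is reduced convex or of degree one. If $\Lo f$ vanishes on $\Ctr$, then $\Leg(\Cc\boxtimes\F)$ is flat. The converse holds whenever $\G$ is generically injective on $\Ctr$, in particular if $\deg\F=1$ or if $\Ctr$ is a line.
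\end{thmalph}

The vanishing of $\Lo f$ along a component is a form of the barycenter condition of \textsc{Pereira}--\textsc{Pirio} \cite{PP10} and \textsc{Mar\'in}--\textsc{Pereira} \cite[Theorem~1]{MP13}. What is new is that it is expressed by an operator which is \emph{linear} in $f$, and that the singular points impose no further condition. When $\Ctr$ is empty we recover the flatness results quoted above.

The \textsl{polar curve} of a point $e\in\pp$ is the curve $P_e=\{\det(R,X,e)=0\}$, of degree $n+1$. Polar curves give continuous families of flat pre-foliations with a non-invariant curve.

\begin{thmalph}\label{thm:polar}
Let $\F$ be reduced convex and let $e\in\pp$. Let $\Cc=\Cc_0\cup\Cc_1$, where $\Cc_0$ is invariant (possibly empty) and $\Cc_1\subset P_e$. Assume that no non-radial singularity of $\F$ other than $e$ lies on $\Cc_0\cap\Cc_1$. Then $\Leg(\Cc\boxtimes\F)$ is flat.
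\end{thmalph}

These two theorems lead to the solution of Problem~\ref{pb2}.

\begin{thmalph}\label{thm:line}
Let $\F$ be reduced convex of degree $n\geq2$, and let $\ell$ be a non-invariant line. The following are equivalent:
\begin{itemize}
\item[(a)] $\Leg(\ell\boxtimes\F)$ is flat;
\item[(b)] $\ell$ contains $n$ singular points of $\F$;
\item[(c)] there is a point $e$ lying on exactly $n$ invariant lines such that $P_e$ is the union of these lines and $\ell$.
\end{itemize}
Up to automorphism of $\pp$, such a line exists only for $\F_0^2$, $\F_0^3$, $\F_H^4$ and the Hilbert modular foliation $\F_H^5$. These foliations have respectively $3$, $4$, $9$ and $6$ such lines.
\end{thmalph}

Finally we solve Problem~\ref{pb1} for $k=d-1$, that is, when $\deg\F=1$. Two kinds of families occur. In both, only reduced equations $f_0g$ are allowed.

\begin{definalph}\label{def:fam}
Let $k=d-1$.

\textbf{1.} Put $t=y/x$ and $\tau=z/x-t^2/2$. Let $H_m=\exp\big(-\frac{\tau}{2k-3}\partial_t^2\big)t^m$ be the $m$-th heat polynomial. For $0\leq 2j\leq k$, we denote by $\bN_j$ the set of conjugates of the pre-foliations $\{f_0g=0\}\boxtimes\F$ such that:
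\begin{itemize}
\item $\F$ is defined by $x\partial_y+y\partial_z$;
\item $f_0$ is a form of degree $j$ in $x^2$ and $y^2-2xz$;
\item $g$ is a linear combination of the $x^{k-2j}H_m$ with $0\leq m\leq k-2j$.
\end{itemize}

\textbf{2.} Let $\lambda\in\C^3$ have distinct entries with sum zero, and let $j\geq0$. If $j=0$, put $w=0$. If $j\geq1$, assume that $\lambda$ is real with $\lambda_1>\lambda_2>\lambda_3$, and that $u\lambda_1+v\lambda_3=(u+v)\lambda_2$ for coprime positive integers $u,v$; put $w=j(u+v)$. Let $\A$ be a non-empty level set of the function
\[
\varphi(a)=(\lambda\cdot a+w\lambda_2)^2+(2k-3)(\lambda_1^2a_1+\lambda_2^2a_2+\lambda_3^2a_3)
\]
on $\{a\in\mathbb N^3: a_1+a_2+a_3=k-w\}$. Triples $(\lambda,j,\A)$ are taken up to rescaling $\lambda$ and permuting the coordinates. Such a triple is \textsl{admissible} if
\begin{itemize}
\item[(i)] $\min_{a\in\A}a_i\leq1$ for $i=1,2,3$;
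\item[(ii)] when $\lambda=(1,0,-1)$, some $a\in\A$ has $a_1a_3=0$.
\end{itemize}
We denote by $\bV(\lambda,j,\A)$ the set of conjugates of the pre-foliations $\{f_0g=0\}\boxtimes\F$ such that:
\begin{itemize}
\item $\F$ is defined by $\lambda_1x\partial_x+\lambda_2y\partial_y+\lambda_3z\partial_z$;
\item $f_0$ is a form of degree $j$ in $x^uz^v$ and $y^{u+v}$ (a constant if $j=0$);
\item $g$ is a linear combination of the monomials $x^{a_1}y^{a_2}z^{a_3}$ with $a\in\A$.
\end{itemize}
\end{definalph}

\begin{thmalph}\label{thm:comp}
Let $d\geq5$. There are finitely many admissible triples, and the irreducible components of $\FP(d-1,d)$ are exactly
\begin{itemize}
\item the sets $\bN_j$ with $0\leq 2j\leq d-3$, of dimension $d+4-j$;
\item the closures of the sets $\bV(\lambda,j,\A)$ with $(\lambda,j,\A)$ admissible, of dimension $5+j+\#\A$.
\end{itemize}
In particular $\dim\FP(d-1,d)=d+4$.
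\end{thmalph}

The cases $d=3,4$ are treated in Remark~\ref{rem:small}. When $\#\A=1$ the curve is invariant, and one finds webs of the kind studied by \textsc{Mar\'in}, \textsc{Pereira} and \textsc{Pirio} \cite{MPP06}. We do not settle Problem~\ref{pb1} for $k\leq d-2$.

\section{Reminders on the curvature of a web}

Let $\W$ be a $d$-web defined, in coordinates $(p,q)$, by the forms $\omega_i=\dd q-x_i\dd p$. For distinct indices $i,j,l$, let $\eta_{ijl}$ be the unique $1$-form that satisfies
\[
\dd\big((x_j-x_l)\omega_i\big)=\eta_{ijl}\wedge(x_j-x_l)\omega_i
\]
and the two relations obtained by cyclic permutation. The \textsl{curvature} of $\W$ is $K(\W)=\sum_{i<j<l}\dd\eta_{ijl}$. It does not depend on the coordinates. For a web on $\pd$ it is a rational $2$-form.

Put $D_i=\partial_p+x_i\partial_q$ and $\kappa_i=D_i(x_i)$. Thus $\kappa_i=0$ when the leaves of $\omega_i$ are lines. Define $e_{1,i}$ and $e_{2,i}$ by
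\[
\prod_{j\neq i}\Big(1+\frac{t}{x_i-x_j}\Big)=1+e_{1,i}t+e_{2,i}t^2+\cdots.
\]
The next lemma is a rearrangement of known formulas; compare \cite[Lemma~2.8]{BM24} and \cite{Rip05}.

\begin{lem}\label{lem:K}
We have
\[
K(\W)=\binom{d-1}{2}\,\partial_q^2\Big(\sum_i x_i\Big)\dd q\wedge\dd p-\sum_i\dd\Big(\kappa_i\big(e_{2,i}\,\omega_i+(d-2)e_{1,i}\,\dd p\big)\Big).
\]
\end{lem}

\begin{proof}
Put $u_i=\partial_qx_i$, so that $\dd\omega_i=u_i\,\dd p\wedge\omega_i$. The form $\eta_{123}$ is characterized by $\eta_{123}(D_1)=D_1\log(x_2-x_3)+u_1$ and its cyclic permutations. We have
\[
D_1\log(x_1-x_j)=\frac{\kappa_1-\kappa_j}{x_1-x_j}-u_j\qquad(j=2,3).
\]
It follows, by evaluating both sides on the $D_i$, that
\begin{align*}
\eta_{123}={}&\dd\log\prod_{i<j}(x_i-x_j)+(u_1+u_2+u_3)\dd p\\
&-\sum_{i}\kappa_i\Big(\frac{\omega_i}{(x_i-x_j)(x_i-x_l)}+\frac{\dd p}{x_i-x_j}+\frac{\dd p}{x_i-x_l}\Big),
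\end{align*}
where $\{i,j,l\}=\{1,2,3\}$ in the last sum. Now add over all triples and differentiate.
\end{proof}

\section{Curvature of the dual web of a pre-foliation}

In this section $\F$ is any foliation of degree $n\geq1$. The field $X$ is only defined up to a scalar and modulo $R$, and we first check that this is harmless.

\begin{lem}\label{lem:inv}
Let $v$ be a homogeneous rational function of degree $n-1$. Replacing $X$ by $X+vR$ changes $\Lo f$ by a multiple of $f$.
\end{lem}

\begin{proof}
The polynomial $I$ is unchanged. Modulo $f$, the terms $X^2f$ and $Yf$ increase by $(2k+n-1)vXf$ and $(n+1)vXf$. The functions $X(I)/I$ and $\dv X$ increase by $3nv$ and $(n+2)v$. Finally,
\[
(2k+n-1)+(2d-5)(n+1)+3n-(2d-3)(n+2)=2(k+n-d)=0.\qedhere
\]
\end{proof}

Taking $v=-X(z)/z$, we may therefore work in the affine chart $z=1$. There $X=a\partial_x+b\partial_y$, $Y=DX\cdot X$ and $I=\det(X,Y)$, and $\Lo$ is given by the same formula. Let $(\alpha,\beta)$ be the basis of rational $1$-forms dual to $(X,Y)$. Define rational functions $r_1,r_2$ by
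\begin{equation}\label{eq:r}
\det\big(X(m),X(m+sX(m))\big)=I(m)\,s\,\big(1+r_1(m)s+r_2(m)s^2+\cdots\big),
\end{equation}
and put
\begin{equation}\label{eq:Theta}
\Theta=(d-2)\,r_1\,\big(\alpha+(\dv X)\beta\big)-\Big(r_2+\frac{\Lo f}{2f}\Big)\beta .
\end{equation}
In the chart of $\pd$ given by the lines $y=px-q$, the slopes $x_1,\dots,x_d$ of $\Leg\pref$ are the roots in $x$ of
\[
\Phi=f(x,px-q)\cdot(b-pa)(x,px-q).
\]
The Gauss map is given by $p=b/a$ and $q=px-y$. We write $\G_*$ for the sum over its $n$ local inverses.

\begin{pro}\label{pro:trace}
If the line at infinity is not contained in $\Cc$, then
\[
K(\Leg\pref)=\binom{d-1}{2}\,\partial_q^2\Big(\sum_ix_i\Big)\dd q\wedge\dd p-\G_*\dd\Theta .
\]
\end{pro}

\begin{proof}
We apply Lemma~\ref{lem:K}. The roots coming from $f$ have $\kappa_i=0$. Any other root is the abscissa of a tangency point $m$, and we use $m=(x,y)$ as local coordinates on $\pd$.

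By the Cayley--Hamilton theorem, $\det(X,DX\cdot Y)=(\dv X)I$. This has two consequences. First, $\dd p(X)=I/a^2$ and $\dd p(Y)=(\dv X)I/a^2$. Second, differentiating $I$ along $X$ gives $2r_1=X(I)/I-\dv X$. Since $\beta=(a\,\dd y-b\,\dd x)/I$, we get
\begin{equation}\label{eq:ab}
\alpha+(\dv X)\beta=\frac{a^2}{I}\,\dd p,\qquad \beta=-\frac aI\,(\dd q-x\,\dd p).
\end{equation}
Along a leaf of $\F$ we have $\kappa_i=\dd x/\dd p=a^3/I$.

Parametrize the tangent line by $m+sX(m)$. Along it $\Phi$ is proportional to $s(1+E_1s+E_2s^2+\cdots)$, where $E_1=a\,e_{1,i}$ and $E_2=a^2e_{2,i}$. By \eqref{eq:r} and Taylor's formula for $f$,
\[
E_1=r_1+\frac{Xf}{f},\qquad E_2=r_2+r_1\frac{Xf}{f}+\frac{X^2f-Yf}{2f}.
\]
Using \eqref{eq:ab} and $\dd f=(Xf)\alpha+(Yf)\beta$, we obtain
\begin{align*}
\kappa_i\big(e_{2,i}\omega_i+(d-2)e_{1,i}\dd p\big)&=-E_2\,\beta+(d-2)E_1\big(\alpha+(\dv X)\beta\big)\\
&=\Theta+(d-2)\,\dd\log f.\qedhere
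\end{align*}
\end{proof}

\section{Flatness when the associated foliation is reduced convex}\label{sec:rc}

In this section $\F$ is reduced convex. Then $I$ is a product of distinct invariant lines, so $X(I)/I$ is a polynomial. The left side of \eqref{eq:r} vanishes when $m$ lies on an invariant line, so $r_1$ and $r_2$ are polynomials too. All the singularities of $\F$ are non-degenerate \cite[Lemma~6.8]{BM18}.

Let $s$ be a singular point, placed at the origin. Put $\Pi=xb-ya$, and let $\nu+1$ be its order at $s$. Then $\nu=\nu_s$ is the tangency order of $\F$ at $s$ with a generic line through $s$. The point $s$ is \textsl{radial} if $DX(s)$ is scalar, that is, if $\nu\geq2$. We denote by $\check s$ the line dual to $s$, and by $E$ the exceptional divisor of the blow-up at $s$.

\begin{lem}\label{lem:I}
The lowest order term of $I$ at $s$ is a non-zero multiple of that of $\Pi$. Hence exactly $\nu+1$ invariant lines pass through $s$. If $s$ is not radial, $DX(s)$ has distinct eigenvalues and its eigendirections are the two invariant lines.
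\end{lem}

\begin{proof}
If $\nu=1$, then $I=\det(DX(s))\,\Pi$ up to terms of order three. If $\nu\geq2$, write $X=hR+Z$ with $h(0)\neq0$ and $Z$ of order $\nu$, where $R=x\partial_x+y\partial_y$. Then $Y=X(h)R+hX+\nu h(0)Z$ up to terms of order $\nu+1$. So $I=\nu h(0)^2\,\Pi$ up to terms of order $\nu+2$. The other assertions follow because $I$ is a product of distinct lines.
\end{proof}

\begin{lem}\label{lem:sing}
Let $A,B$ be rational functions with no pole along $E$. Near a generic point of $\check s$, consider the part of $\G_*\dd(A\alpha+B\beta)$ coming from the $\nu$ tangency points close to $s$. It has at most a simple pole along $\check s$. It is holomorphic if $A$ and $B$ are constant on $E$.
\end{lem}

\begin{proof}
We work near a generic point of $E=\{x=0\}$. There $a$, $q=\Pi/a$ and $I$ vanish to the orders $1$, $\nu$ and $\nu+1$. The function $p=b/a$ restricts to a coordinate on $E$, because $DX(s)$ is invertible. So $(t,p)$, with $t^\nu=q$, is a system of local coordinates. By \eqref{eq:ab} and Lemma~\ref{lem:I}, there is a constant $c$ such that
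\[
\alpha+(\dv X)\beta=O(t^{1-\nu})\,\dd p,\qquad
\beta=-\frac{\Pi}{I}\frac{\dd q}{q}+\frac{ax}{I}\dd p=\big(c+O(t)\big)\frac{\dd q}{q}+O(t^{1-\nu})\,\dd p .
\]
Thus $A\alpha+B\beta=(\psi(p)+O(t))\,\dd q/q+O(t^{1-\nu})\,\dd p$, and $\psi$ is constant if $A$ and $B$ are constant on $E$. Summing over the $\nu$ values of $t$ removes the powers of $t$ whose exponent is not divisible by $\nu$. What remains is $\nu\psi(p)\,\dd q/q$ plus a holomorphic form.
\end{proof}

\begin{lem}\label{lem:const}
The function $\Lo f/f$ has no pole along $E$. It is constant on $E$ if $s$ is radial or if $\mult_s\Cc\leq1$.
\end{lem}

\begin{proof}
The fields $X$ and $Y$ vanish at $s$, so $\Lo$ does not lower the order of $f$. It acts on the lowest order term of $f$ through the linear parts of $X$ and $Y$. If $s$ is radial, these linear parts are multiples of $R$, and the action is scalar in each degree. Otherwise let $\mu_1,\mu_2$ be the eigenvalues of $DX(s)$. Both $X(I)/I$ and $\dv X$ take the value $\mu_1+\mu_2$ at $s$. So $\Lo$ acts on constants by $0$, and on linear forms by the scalar $-(2d-4)\mu_1\mu_2$.
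\end{proof}

Write $f=f_0g$, where $g=0$ is the equation of $\Ctr$, and let $Xf_0=\gamma f_0$. Then
\[
\frac{\Lo f}{f}=\frac{\Lo g+2\gamma Xg}{g}+(2d-5)\frac{Yf_0}{f_0}+\text{a polynomial},\qquad
\frac{Yf_0}{f_0}\,\beta=\dd\log f_0-\gamma\,\alpha .
\]
The first quotient is regular along a component of $\Ctr$ exactly when $\Lo f$ vanishes on that component. This gives the following fact.
\begin{itemize}
\item[$(*)$] Suppose that $\Lo f$ vanishes on every component of $\Ctr$ through a point $m$. Then $\dd\Theta=\dd(A\alpha+B\beta)$, where $A$ and $B$ are rational functions regular at $m$.
\end{itemize}

\begin{pro}\label{pro:poles}
Let $L$ be the line corresponding to a generic point of an irreducible curve $Z\subset\pd$. Near this point, $K(\Leg\pref)$ is the sum of a holomorphic form and of one term for each tangency point $m$ of $L$ with $\F$. These terms behave as follows along $Z$.
\begin{enumerate}
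\item If $m$ is regular and $m\notin\Ctr$, the term is holomorphic.
\item If $m$ is regular and lies on a component $\Gamma$ of $\Ctr$, then $Z=\G(\Gamma)$. The term is holomorphic if $\Lo f$ vanishes on $\Gamma$, and has a pole of order exactly two otherwise.
\item If $m$ is singular, then $Z=\check m$ and the term has at most a simple pole. It is holomorphic if $m$ is radial, or if $\mult_m\Cc\leq1$, or if $\Lo f$ vanishes on every component of $\Ctr$ through $m$.
\end{enumerate}
\end{pro}

\begin{proof}
The line $L$ is neither invariant nor contained in $\Cc$. Choose a chart in which $L$ is not vertical, and in which its tangency points and the points of $L\cap\Cc$ are at finite distance. Then $\sum x_i$ is holomorphic, and by Proposition~\ref{pro:trace} it remains to study $\G_*\dd\Theta$.

If $m$ is regular, then $I(m)\neq0$, since otherwise $L$ would be an invariant line. So $\alpha$ and $\beta$ are holomorphic at $m$, and $\G$ is a local biholomorphism there. Assertion (1) and the holomorphic case of (2) now follow from $(*)$. In case (2), $m$ is a generic point of $\Gamma$, so $Xf(m)\neq0$. The term of order two of $\dd\Theta$ is
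\[
\frac{\Lo f}{2f^2}\,\dd f\wedge\beta=\frac{\Lo f\cdot Xf}{2f^2}\,\alpha\wedge\beta,
\]
and this completes (2). Assertion (3) follows from Lemma~\ref{lem:sing}, applied either to \eqref{eq:Theta} with the help of Lemma~\ref{lem:const}, or to the form given by $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit} for $\F$ reduced convex]
If $\Lo f$ vanishes on $\Ctr$, then $K(\Leg\pref)$ has no pole by Proposition~\ref{pro:poles}. It is therefore zero.

Conversely, assume that $\G$ is generically injective on $\Ctr$ and that $\Lo f$ does not vanish on a component $\Gamma$ of $\Ctr$. Along $\G(\Gamma)$ exactly one term has a double pole, and the others have at most simple poles. So $K(\Leg\pref)\neq0$.

The injectivity assumption holds when $\Ctr$ is a line $\ell$. Indeed, if two points of $\ell$ have the same tangent line, that line is $\ell$, and this happens only at finitely many points. The case $\deg\F=1$ is Proposition~\ref{pro:deg1} below.
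\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
We have $\Ctr\subset P_e$, so $\G(\Ctr)$ is contained in the line $\check e$. Let $s\neq e$ be a non-radial singularity. If $s\notin\Cc_1$, then $s\notin\Ctr$. If $s\in\Cc_1$, then $s\notin\Cc_0$, and $P_e$ is smooth at $s$ because $s$ is non-degenerate; hence $\mult_s\Cc=1$. By Proposition~\ref{pro:poles}, $K(\Leg\pref)$ has no pole outside $\check e$, and it has a pole of order at most two along $\check e$. The canonical bundle of $\pd$ has degree $-3$, so $K(\Leg\pref)=0$.
\end{proof}

\begin{eg}
The smooth cubics of the Hesse pencil contain no non-radial singularity of $\F_H^4$. So a reduced polar curve of $\F_H^4$, together with any number of these cubics, gives a flat web.
\end{eg}

\begin{rem}
The injectivity assumption in Theorem~\ref{thm:crit} also holds if every component $\Gamma$ of $\Ctr$ satisfies $\sum_s\mult_s\Gamma<(n-1)\deg\Gamma$, the sum being over the singular points of $\F$. Indeed, $\G^*\mathcal O(1)$ then has degree $(n+1)\deg\Gamma-\sum_s\mult_s\Gamma>2\deg\Gamma$ on the normalization of $\Gamma$. Suppose that two distinct points $m,m'$ of $\Ctr$, parametrized by a compact curve, always had the same tangent line $L$. We would get $\deg L>\deg m+\deg m'$. This is impossible, since $L$ is the line joining $m$ and $m'$.
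\end{rem}

\section{Pre-foliations of co-degree $1$ whose line is not invariant}

In this section $\F$ is reduced convex of degree $n\geq2$, and we prove Theorem~\ref{thm:line}. A non-invariant line has $n$ tangency points with $\F$, counted with multiplicity. Every singular point on the line is one of them.

\begin{proof}[Proof of the equivalences in Theorem~\ref{thm:line}]
(a)$\Rightarrow$(b). Let $m$ be a tangency point of $\ell$. Choose a chart in which $m$ is the origin and $\ell=\{y=0\}$. Here $d=n+1$, and Theorem~\ref{thm:crit} gives
\begin{equation}\label{eq:line}
(2n-2)X(b)+\Big(\frac{X(I)}{I}-(2n-1)\dv X\Big)b=0\qquad\text{on }\ell .
\end{equation}
Suppose that $m$ is regular. Since $b(m)=0$, we get $X(b)(m)=0$, and so $I(m)=0$. Then $m$ lies on an invariant line, which must be the tangent line $\ell$. This is a contradiction.

Suppose that $m$ is radial, with $DX(m)=\mathrm{Id}$. Write $b(x,0)=cx^t+\cdots$ with $c\neq0$ and $t\geq2$. On $\ell$ we have $X(b)=(t+1)cx^t+\cdots$. At $m$ we have $X(I)/I=\nu_m+1$ and $\dv X=2$. The coefficient of $cx^t$ in \eqref{eq:line} is therefore $(2n-2)(t-1)+\nu_m-1>0$, again a contradiction.

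So $m$ is a non-radial singularity. By Lemma~\ref{lem:I}, $\ell$ is not an eigendirection at $m$, and the tangency is simple. Hence $\ell$ contains $n$ singular points.

(b)$\Rightarrow$(c). Let $s_1,\dots,s_n$ be the singular points on $\ell$. The tangencies are simple, so these points are not radial. The map $\G|_\ell$ is not constant, and it is given by forms of degree $n+1$ with $n$ common zeros. Its image is thus a line $\check e$. We have $\ell\subset P_e$, and $e\notin\ell$ because $\ell$ is not invariant.

Two invariant lines pass through each $s_i$. The $n$ remaining invariant lines meet $\ell$ at regular points, so they pass through $e$. Every invariant line through $e$ is contained in $P_e$, and $\deg P_e=n+1$. This gives (c).

(c)$\Rightarrow$(a) is a special case of Theorem~\ref{thm:polar}.
\end{proof}

To bound $n$ we use a Hermitian metric. The method of the next lemma is due to \textsc{de Borbon} and \textsc{Panov} \cite{dBP26}; see also \cite{dB26}. The relation between reduced convex foliations and arrangements with the Hirzebruch property is discussed in \cite{Pan18}.

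We need the following consequence of the Kempf--Ness theorem \cite[\S2]{dBP26}. \emph{Consider $N\geq4$ distinct one-dimensional subspaces of $\C^3$ such that every plane contains fewer than $2N/3$ of them. Then there is a Hermitian product for which the orthogonal projections onto them add up to $\frac N3\,\mathrm{Id}$.}

We apply this to the equations of the $3n$ invariant lines, which is allowed because $m_s:=\nu_s+1\leq n+1<2n$ for every singular point $s$. Let $\pi_L$ be the projection associated with the invariant line $L$, so that $\sum_L\pi_L=n\,\mathrm{Id}$. Let $W_s$ be the plane of linear forms vanishing at $s$, and let $\pi_s$ be the orthogonal projection onto $W_s$.

\begin{lem}\label{lem:tight}
For every singular point $s$, the operator $S_s=\sum_{L\ni s}\pi_L$ equals $\frac{m_s}{2}\pi_s$. In particular, the equations of the two invariant lines through a non-radial singularity are orthogonal.
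\end{lem}

\begin{proof}
Each invariant line contains $n+1$ singular points, and any two invariant lines meet at a singular point. So $\sum m_s=3n(n+1)$ and $\sum m_s(m_s-1)=3n(3n-1)$, whence $\sum m_s^2=12n^2$. The Hermitian operator $S_s$ has trace $m_s$ and image in $W_s$. Hence $\tr S_s^2\geq m_s^2/2$, with equality only if $S_s=\frac{m_s}2\pi_s$. Now
\[
3n^2=\tr\Big(\sum_L\pi_L\Big)^2=3n+\sum_s(\tr S_s^2-m_s)\geq3n+6n^2-3n(n+1)=3n^2,
\]
so equality holds at every $s$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:line}]
Keep the notation of (b)$\Rightarrow$(c), and let $\phi$ be an equation of $\ell$. Grouping the invariant lines and using Lemma~\ref{lem:tight}, we get
\[
\sum_{i=1}^n\pi_{s_i}+\frac n2\,\pi_e=n\,\mathrm{Id}.
\]
The form $\phi$ lies in every $W_{s_i}$. Applying this identity to $\phi$ shows that $\phi\perp W_e$.

Let $L$ be an invariant line through $e$, with equation $\xi$. Suppose that $L$ meets an invariant line $L'\ni s_i$ at a non-radial singularity. Then $\xi$ is orthogonal to $\phi$ and to the equation of $L'$. So $W_{s_i}=\xi^\perp$, and this determines $i$. Hence $L\setminus\{e\}$ contains at most two non-radial singularities.

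There are $n$ singular points $s$ on $L\setminus\{e\}$. Each lies on $\nu_s$ of the $2n$ invariant lines not passing through $e$, so $\sum(\nu_s-2)=0$ over these points. At most two terms of this sum are negative, and they equal $-1$. Therefore
\begin{equation}\label{eq:six}
\sum_{s\in L\setminus\{e\}}(\nu_s-2)^2\leq1+1+4=6 .
\end{equation}
All singular points lie on $P_e$. Those other than $e,s_1,\dots,s_n$ are thus the $n^2$ points just considered. Over these points $\sum\nu_s=2n^2$. Counting the pairs of lines that pass through two different $s_i$ gives $\sum\nu_s(\nu_s-1)=2n(2n-2)$. It follows that $\sum(\nu_s-2)^2=2n^2-4n$. By \eqref{eq:six} this is at most $6n$, so $n\leq5$.

The reduced convex foliations of degree $2\leq n\leq5$ are known: up to automorphism they are $\F_0^n$, $\F_H^4$ and $\F_H^5$ (\cite[Proposition~7.4]{FP15}, \cite[Theorem~6.1]{BM18}, \cite{BM20}, \cite{BM21b}). The numbers of invariant lines through their singular points are as follows \cite{MP13}.
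\begin{center}
\begin{tabular}{c|l}
$\F_0^n$ & $3(n-1)$ points on $2$ lines, $(n-1)^2$ points on $3$ lines, $3$ points on $n+1$ lines\\
$\F_H^4$ & $12$ points on $2$ lines, $9$ points on $4$ lines\\
$\F_H^5$ & $15$ points on $2$ lines, $10$ points on $3$ lines, $6$ points on $5$ lines
\end{tabular}
\end{center}
Points on exactly $n$ lines exist only for $\F_0^2,\F_0^3,\F_H^4,\F_H^5$, and there are $3,4,9,6$ of them.

Conversely, let $e$ be such a point. Then $P_e$ is the union of the $n$ invariant lines through $e$ and of a further line $\ell$. By Lemma~\ref{lem:I}, $P_e$ has multiplicity $n$ at $e$, so $e\notin\ell$. The tangent lines to $\F$ along $\ell$ pass through $e$. Hence $\ell$ is not invariant, and $\ell$ determines $e$.
\end{proof}

\begin{eg}
The foliation $\F_H^5$ is given by
\[
(y^2-1)\big(y^2-(\sqrt5-2)^2\big)(y+\sqrt5x)\dd x-(x^2-1)\big(x^2-(\sqrt5-2)^2\big)(x+\sqrt5y)\dd y .
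\]
Taking $e=[0:1:0]$ shows that the $6$-web $\Leg(\{x+\sqrt5y=0\}\boxtimes\F_H^5)$ is flat.
\end{eg}

\section{Pre-foliations of type $(d-1,d)$}

Now $\deg\F=1$ and $k=d-1$. We take $X$ linear, given by a traceless matrix $M$. This matrix has no eigenspace of dimension two, since the singularities of $\F$ are isolated. The field $Y$ is given by $M^2$ and commutes with $X$. Moreover $\dv X=X(I)=0$, so that $\Lo=X^2+(2k-3)Y$.

\begin{pro}\label{pro:deg1}
The following are equivalent:
\begin{itemize}
\item[(a)] $\Leg\pref$ is flat;
\item[(b)] $\Lo f$ vanishes on $\Ctr$;
\item[(c)] $f=f_0g$, where $Xf_0=cf_0$ for some $c\in\C$ and $g$ is an eigenvector of $\Lo+2cX$.
\end{itemize}
In {\rm(c)} one may assume that $f_0$ has no linear factor.
\end{pro}

\begin{proof}
Send an invariant line to infinity. This changes $X$ by a constant multiple of $R$, and $\Lo f/f$ by a constant. In the resulting chart $X$ is an affine vector field, so $r_1=r_2=0$ and $[X,Y]=0$. In particular $\beta$ is closed.

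In each of the two factors of $\Phi$, the leading coefficient in $x$ does not depend on $q$ and the next one is affine in $q$. So $\partial_q^2\sum x_i=0$, and Proposition~\ref{pro:trace} gives
\[
K(\Leg\pref)=\tfrac12\,\G_*\big(X(\Lo f/f)\,\alpha\wedge\beta\big).
\]
By continuity in $f$, this formula also holds when $\Cc$ contains the line at infinity. The map $\G$ is birational. Hence (a) holds if and only if $X(\Lo f/f)=0$.

For any factorization $f=f_0g$ with $Xf_0=cf_0$, we have
\[
\frac{\Lo f}{f}=\frac{(\Lo+2cX)g}{g}+c^2+(2k-3)\frac{Yf_0}{f_0}.
\]
The last term is killed by $X$, because $X$ and $Y$ commute. Thus (c) implies (a). The poles of a first integral are invariant, so (a) implies (b). If (b) holds, take for $g$ the equation of $\Ctr$. The first quotient on the right then has no pole, so it is constant, and (c) holds.

Finally, a linear factor of $f_0$ is an eigenvector of both $X$ and $Y$. Moving it from $f_0$ to $g$ changes the first quotient only by a constant.
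\end{proof}

\begin{lem}\label{lem:list}
Let $k\geq3$. Then $\FP(k,k+1)$ is the union of the sets $\bN_j$ and of the sets $\bV(\lambda,j,\A)$ with $(\lambda,j,\A)$ admissible. These sets are irreducible, of dimensions $5+k-j$ and $5+j+\#\A$.
\end{lem}

\begin{proof}
We apply Proposition~\ref{pro:deg1}(c), with $f_0$ free of linear factors, to each Jordan form of $M$.

\textbf{\textit{1.}} \emph{$M$ is diagonal, with eigenvalues $\lambda$.} Suppose that $f_0$ is not constant. Then two monomials of the same degree have the same weight $\lambda\cdot a$, so $\lambda$ is proportional to a rational vector. After ordering the coordinates, $f_0$ is a form of some degree $j\geq1$ in $x^uz^v$ and $y^{u+v}$. In all cases $c=w\lambda_2$.

The operator $\Lo+2cX+c^2$ multiplies the monomial of exponent $a$ by $\varphi(a)$. So $g$ is an eigenvector exactly when it is supported on a level set $\A$ of $\varphi$. The functions $\lambda\cdot a$ and $\sum\lambda_i^2a_i$ are affine coordinates on the plane $a_1+a_2+a_3=k-w$. Hence the points of $\A$ have distinct weights. If an invariant polynomial divides $g$, it divides each weight component of $g$, and these components are monomials. So $g$ has no invariant factor other than $x$, $y$, $z$.

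By Bertini's theorem, a generic $f_0g$ is reduced exactly when condition (i) holds. It then determines $f_0$ and $g$. The conjugacy class of $\F$ has dimension $6$, and we get $\dim\bV=6+j+(\#\A-1)$.

If (i) holds and (ii) fails, the factor $xz$ can be moved from $g$ to $f_0$. This places $\bV(\lambda,j,\A)$ inside the set attached to an admissible triple $(\lambda,j+1,\A')$.

\textbf{\textit{2.}} \emph{$X=x\partial_x+y\partial_y-2z\partial_z+N$, with $N=x\partial_y$.} The only invariant curves are the lines $x=0$ and $z=0$, so $f$ is an eigenvector of $\Lo$. On $z^i\,\C[x,y]_{k-i}$, and up to a constant independent of $i$, the operator $\Lo$ acts as
\[
9i(i-1)+N\big(N+6(k-i-1)\big).
\]
For $k\geq3$ its eigenvectors lie in $\langle x^k,x^{k-1}z\rangle$, in $z^{k-1}\langle x,y\rangle$, or in $\langle x^{k-i}z^i\rangle$ with $i\geq2$. None of them is reduced.

\textbf{\textit{3.}} \emph{$X=x\partial_y+y\partial_z$.} The invariant polynomials form the ring $\C[x,y^2-2xz]$, and $c=0$. In the coordinates $(t,\tau)$ we have $X=\partial_t$ and $Y=\partial_\tau$. The operator $\Lo$ is nilpotent, so the condition on $g$ is the heat equation
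\[
\partial_t^2g+(2k-3)\,\partial_\tau g=0 .
\]
Its polynomial solutions are the linear combinations of the $H_m$. Put $x=1$, and give $y$ and $z$ the weights $1$ and $2$. Then $H_m$ is homogeneous of weight $m$, and its coefficient of $y^m$ is $H_m(1,-\frac12)>0$. So the solutions of degree at most $k-2j$ are spanned by $H_0,\dots,H_{k-2j}$. This gives the sets $\bN_j$.

A non-zero solution is not divisible by an invariant conic $\tau-\mathrm{const}$, as one sees from the lowest power of this factor in the equation. The linear system of solutions has no fixed component, so its generic member is reduced. The conjugacy class of $\F$ has dimension $5$, and we get $\dim\bN_j=5+j+(k-2j)$.
\end{proof}

\begin{lem}\label{lem:count}
Let $k\geq4$. There are finitely many admissible triples. For each of them, with $k'=k-w$, we have $\#\A\leq k'+1$, and $\#\A\leq k'$ if $k'\geq2$.
\end{lem}

\begin{proof}
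If $j\geq1$, then $u+v\leq k$, which leaves finitely many $\lambda$. Let $j=0$, and suppose that $\varphi(a)=\varphi(a')$ for all $\lambda$, with $a\neq a'$. Substituting the permutations of $(1,1,-2)$ for $\lambda$ gives $a_i(a_i-1)=a_i'(a_i'-1)$ for all $i$. So, up to permutation, $\{a,a'\}=\{(k-1,1,0),(k-1,0,1)\}$. These three pairs are disjoint. By (i), $\A$ is neither a single point nor one of these pairs. Hence $\lambda$ satisfies one of finitely many non-trivial quadratic equations, and finiteness follows.

The set $\A$ lies on a parabola, so no three of its points are collinear. If $\lambda$ is not proportional to a real vector, then $w=0$. In that case $\A$ also lies on the complex conjugate parabola, which has a different point at infinity. Thus $\#\A\leq4\leq k$.

Assume now that $\lambda$ is real, with $\lambda_1>\lambda_2>\lambda_3$. Let $a\neq a'$ be points of $\A$ with $a_3=a_3'$, and put $b=a+a'+(0,2w,0)$. The equation $\varphi(a)=\varphi(a')$ reads $\lambda\cdot b=(2k-3)\lambda_3$, that is,
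\[
(\lambda_1-\lambda_3)b_1+(\lambda_2-\lambda_3)b_2=(\lambda_1-\lambda_3)+(\lambda_2-\lambda_3).
\]
Since $b_1\geq1$ and $b_2\geq1+2w$, this forces $w=0$ and $a_3=k-1$. So $a_3$ takes each value at most once on $\A$, except that the value $k-1$ may be taken twice when $w=0$. By symmetry the same holds for $a_1$. In particular $\#\A\leq k'+1$ when $w>0$.

Suppose that $k'\geq2$ and that $\A$ contains $k'+1$ points. The sum of all their coordinates is $k'(k'+1)$. If $w>0$, the $a_1$ and the $a_3$ each add up to $k'(k'+1)/2$, so $a_2=0$ at all these points. If $w=0$, they each add up to at least $k(k+1)/2-1$, so $a_2=0$ for at least $k-1$ of these points. In both cases $\A$ has three collinear points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By Lemmas~\ref{lem:list} and \ref{lem:count}, $\FP(k,k+1)$ is a finite union of irreducible sets $\bN_j$ and $\bV(\lambda,j,\A)$. We must find the inclusions between their closures. For a fixed $M$, the products $f_0g$ of a given family form a closed set. Hence each $\bN_j$ is closed, and the boundary of each $\bV$ involves only nilpotent matrices.

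\textbf{\textit{1.}} Suppose that $\bV(\lambda,j,\A)\subset\bV(\lambda',j',\A')$. We may assume $\lambda'=\lambda$, and then a generic $f_0g$ can be written as $f_0'g'$. The only invariant factors of $g$ and $g'$ are coordinates, so $f_0'/f_0$ is a square-free monomial in $x^uz^v$ and $y^{u+v}$. It is therefore $1$ or $xz$. In the second case $\lambda=(1,0,-1)$ and $xz$ divides $g$, contrary to (ii). So the two triples coincide, and the closure of each $\bV$ is a component.

\textbf{\textit{2.}} The sets $\bN_j$ are pairwise disjoint, since the curves of $\bN_j$ contain exactly $j$ invariant conics. Suppose that $\bN_j$ lies in the closure of $\bV(\lambda,j',\A)$. A generic element $f_0g$ of $\bN_j$ is then a limit of products $f_0'g'$. After passing to a subsequence, $f_0'$ tends to an invariant polynomial and $g'$ tends to a solution of the heat equation. That solution contains no invariant conic, and $x$ does not divide $f_0g$. So $f_0'$ tends to $f_0$.

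Hence $w=2j$, which gives $j'\leq j$ and $k'=k-2j$. Comparing dimensions, we get $5+j'+\#\A>5+j+k'$, and so $\#\A>k'$. By Lemma~\ref{lem:count}, $k-2j\leq1$. Thus $\bN_j$ is a component whenever $k-2j\geq2$.

\textbf{\textit{3.}} Let $k-2j\leq1$. The field $x\partial_y+y\partial_z$ kills $Q=y^2-2xz$. It is a limit of diagonalizable linear fields $X_\varepsilon$ that kill $Q$, with eigenvalues proportional to $(1,0,-1)$. Let $\xi_\varepsilon$ be the linear form killed by $X_\varepsilon$. The invariant pencil $\langle Q,\xi_\varepsilon^2\rangle$ tends to $\langle Q,x^2\rangle$. The image of $X_\varepsilon$ on linear forms tends to $\langle x,y\rangle$. So $\bN_j$ lies in the closure of $\bV((1,0,-1),j,\A)$, where $\A=\{(0,0,0)\}$ if $k=2j$ and $\A=\{(1,0,0),(0,0,1)\}$ if $k=2j+1$. It is therefore not a component.

Finally, Lemma~\ref{lem:count} gives $5+j+\#\A\leq5+k=\dim\bN_0$ for every admissible triple.
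\end{proof}

\begin{rem}\label{rem:small}
The two smallest degrees follow from the same computations. We use that a limit of eigenspaces is contained in an eigenspace.

Let $d=4$. The only admissible $\A$ that lets $\lambda$ vary is $\{(1,1,1)\}$. For $\lambda=(1,0,-1)$, the monomials $x^2y,x^2z,xz^2,yz^2$ span an eigenspace. Its limit is the four-dimensional space of solutions defining $\bN_0$. So $\bN_0$ is not a component, and neither is $\bN_1$, by step \textbf{\textit{3}} above. The components of $\FP(3,4)$ are thus the closure of the family of invariant triangles and the closures of the finitely many other sets $\bV$.

Let $d=3$. For $j=0$, the function $\varphi$ equals $\sum\lambda_i^2$ on $xy,yz,zx$, and $6\lambda_i^2\neq\sum\lambda_i^2$ on the $i$-th square. The three products span the net of polar conics. When $M$ is not diagonalizable, the only eigenspace of $\Lo$ that contains a reduced conic has dimension three, so it is a limit of such nets. The set $\bN_1$ is handled by step \textbf{\textit{3}}. Hence $\FP(2,3)$ has three components. One consists of the polar conics and has dimension $9$. The other two have dimension $7$; they correspond to $\lambda=(1,0,-1)$, with $f=x^2+z^2$ and with $f=y^2+xz$.
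\end{rem}

\section*{Index of notations}

\begin{tabular}{ll}
$X,\ Y,\ I,\ \Lo$ & the vector fields, inflection polynomial and operator of Definition~\ref{def:L}\\
$\G,\ P_e$ & the Gauss map and the polar curve of the point $e$\\
$\Ctr$ & the union of the non-invariant components of $\Cc$\\
$\alpha,\ \beta,\ \Theta$ & the basis dual to $(X,Y)$ and the form \eqref{eq:Theta}\\
$\nu_s$ & the tangency order of $\F$ at $s$ with a generic line through $s$\\
$\bN_j,\ \bV(\lambda,j,\A)$ & the families of Definition~\ref{def:fam}
\end{tabular}

\end{document}
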